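\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}

\def\la{\lambda}
\def\syt{\mathrm{SYT}}
\def\cor{\mathcal{C}}

\begin{document}
\title[Row and column deletion]{The weighted hook length formula\\ by row and column deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We give a half-page proof of the four weighted hook length identities of
Ciocan-Fontanine, Konvalinka and Pak. The identities are proved together, by
induction: deleting the first row or the first column of the Young diagram
yields linear equations which determine all four sums. No bijection, random
walk, interpolation or residue is used. The same induction also finds the
distribution of the endpoint of the weighted hook walk.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
The \emph{hook length formula} of Frame, Robinson and Thrall~\cite{FRT} counts
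the standard Young tableaux whose shape is a partition $\la$ of~$n$:
\[
\text{(HLF)}\qquad |\syt(\la)| \,=\, \frac{n!}{\prod_{(i,j)\in[\la]} h_{ij}}
\]
(the notation is recalled in Section~\ref{s:def}). The largest entry of a
tableau occupies a corner, and this reduces (HLF) to the \emph{branching rule
for the hook lengths}:
\[
\text{(BRHL)}\qquad
\sum_{\text{corner }(r,s)}\ \prod_{i=1}^{r-1}\frac{h_{is}}{h_{is}-1}\
\prod_{j=1}^{s-1}\frac{h_{rj}}{h_{rj}-1}\,=\,n .
\]
Greene, Nijenhuis and Wilf proved (BRHL) with their hook walk~\cite{GNW}.
Ciocan-Fontanine, Konvalinka and Pak~\cite{CKP} attached a variable to each
row and each column, and obtained a weighted version of (BRHL) together with
three companion identities. These four identities form the main theorem
of~\cite{CKP}, which is Theorem~\ref{t:main} below.

The theorem is proved in~\cite{CKP} by a bijection between labelings of the
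diagram, and the first identity is proved again by a weighted hook walk.
There is also an algebraic approach. For staircase shapes, the first identity
goes back to Vershik~\cite{Ver}, and Kirillov~\cite{Kir} derived it by Lagrange
interpolation. The shortest earlier route to the theorem that we know is
of this kind, and uses partial fractions as in Kerov's paper~\cite{Ker}
(see Subsection~\ref{ss:compare}). All these arguments first translate the
summands into something else: labelings, probabilities or residues.

\medskip

In this paper we leave the summands as they are. The point is that the four
identities are easier to prove together than one at a time. We need two
observations:

\smallskip
\quad $(1)$ \ the two extra denominators in the companion identities have the
same sum at every corner;

\smallskip
\quad $(2)$ \ one of these denominators is the numerator of the factor which
disappears when the first row is deleted, and the other plays the same role
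for the first column.

\smallskip
\noindent
They give four linear equations for the four sums, which can be solved at sight.

The proof is in Section~\ref{s:wbr} and relies on no earlier result.
Section~\ref{s:walk}, which is not needed for the main theorem, applies the
same induction to the hook walk. Section~\ref{s:rem} compares the argument
with previous ones.

\section{Definitions and notations}\label{s:def}

Let $\la=(\la_1\ge\ldots\ge\la_\ell>0)$ be a partition of $n\ge1$, and put
$m=\la_1$. Its \emph{Young diagram} $[\la]$ consists of the squares $(i,j)$
with $1\le i\le\ell$ and $1\le j\le\la_i$. Here $i$ is the row and $j$ is the
column, and $\la'_j$ denotes the length of column~$j$. The \emph{hook length}
of $(i,j)$ is $h_{ij}=\la_i-j+\la'_j-i+1$. A square $(r,s)$ is a \emph{corner}
if $\la_r=s$ and $\la'_s=r$, and $\cor[\la]$ is the set of corners. We write
$\syt(\la)$ for the set of bijective fillings of $[\la]$ by $1,\ldots,n$ which
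increase along rows and columns.

Row $i$ has weight $x_i$ and column $j$ has weight $y_j$, where the weights are
independent commuting variables. Put
\[
X=x_1+\ldots+x_\ell,\qquad Y=y_1+\ldots+y_m .
\]
To a corner $(r,s)$ we attach the product
\begin{align*}
\Pi_{rs}\,=\,x_r\,y_s\ &\prod_{i=1}^{r-1}
\left(1+\frac{x_i}{x_{i+1}+\ldots+x_r+y_{s+1}+\ldots+y_{\la_i}}\right)\\
\times\ &\prod_{j=1}^{s-1}
\left(1+\frac{y_j}{x_{r+1}+\ldots+x_{\la'_j}+y_{j+1}+\ldots+y_s}\right)
\end{align*}
and the two linear forms
\begin{align*}
u_{rs}&=x_1+\ldots+x_r+y_{s+1}+\ldots+y_m,\\
v_{rs}&=x_{r+1}+\ldots+x_\ell+y_1+\ldots+y_s .
\end{align*}
We drop the subscripts when the corner is understood. Note that $u+v=X+Y$ at
every corner. Transposing the diagram and exchanging $x$ with $y$ preserves
$\Pi$ and exchanges $u$ with~$v$.

\section{Weighted branching rule for the hook lengths}\label{s:wbr}

\subsection{Main theorem}
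The following is the main theorem of~\cite[\S3]{CKP}, with its parts in the
original order.

\begin{thm}[Ciocan-Fontanine, Konvalinka and Pak]\label{t:main}
For every nonempty partition $\la$, the following identities of rational
functions hold, where the sums on the left run over $(r,s)\in\cor[\la]$:
\begin{alignat*}{2}
&\textup{(a)}\quad \sum \Pi_{rs}=\sum_{(p,q)\in[\la]}x_p\,y_q\,,\qquad\qquad
&&\textup{(b)}\quad \sum \frac{\Pi_{rs}}{v_{rs}}=X,\\
&\textup{(c)}\quad \sum \frac{\Pi_{rs}}{u_{rs}}=Y,
&&\textup{(d)}\quad \sum \frac{\Pi_{rs}}{u_{rs}\,v_{rs}}=1 .
\end{alignat*}
\end{thm}

\begin{proof}
Call the four left-hand sides $A,B,C,D$. Since $u+v=X+Y$, we have
\begin{equation}\label{e:sum}
B+C=(X+Y)\,D .
\end{equation}
We use induction on $n$. If $n=1$, then $\Pi=x_1y_1$, $u=x_1$, $v=y_1$, and
all four identities hold. Let $n>1$.

Delete the first row of $[\la]$, letting the other squares keep their
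coordinates and weights. The corners of the new diagram are the old corners
with $r>1$. At such a corner $v$ is unchanged, and $\Pi$ loses only its factor
with $i=1$, which equals $u/(u-x_1)$. Thus $\Pi$ is replaced by
\begin{equation}\label{e:del}
\Pi-x_1\,\frac{\Pi}{u}\,.
\end{equation}
At a corner with $r=1$ we have $s=m$ and $u=x_1$, so \eqref{e:del} vanishes.
Hence the left-hand sides of (a) and (b) for the new diagram are $A-x_1C$ and
$B-x_1D$. By induction (or trivially, if the new diagram is empty),
\begin{align}
A-x_1C&=\sum_{(p,q)\in[\la],\ p>1}x_p\,y_q\,,\label{e:A}\\
B-x_1D&=X-x_1 .\label{e:B}
\end{align}
The transpose of \eqref{e:B}, obtained by deleting the first column instead, is
\begin{equation}\label{e:C}
C-y_1D=Y-y_1 .
\end{equation}
Adding \eqref{e:B} and \eqref{e:C} and using \eqref{e:sum}, we get
\[
(X+Y-x_1-y_1)\,D\,=\,X+Y-x_1-y_1 .
\]
The right-hand side is nonzero because $n>1$, so $D=1$. Now \eqref{e:B} and
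\eqref{e:C} give $B=X$ and $C=Y$. Finally, $x_1C=x_1Y$ is the sum of $x_py_q$
over the first row, so \eqref{e:A} gives~(a).
\end{proof}

\subsection{Unit weights}
For completeness, we include the standard passage to the classical formulas.

\begin{corollary}
The formulas \textup{(BRHL)} and \textup{(HLF)} hold.
\end{corollary}

\begin{proof}
Set all weights equal to $1$. The denominators in $\Pi_{rs}$ become $h_{is}-1$
and $h_{rj}-1$, so part~(a) becomes (BRHL). Let $F(\la)$ be the right-hand side
of (HLF), with $F(\varnothing)=1$. Removing the corner $(r,s)$ lowers by one
the hook lengths of the other squares in row~$r$ and column~$s$, and changes no
others. Therefore the resulting partition $\mu$ satisfies
$F(\mu)=F(\la)\,\Pi_{rs}/n$, and (BRHL) says that $F(\la)=\sum_\mu F(\mu)$.
Removing the entry $n$ shows that $|\syt(\la)|$ obeys the same recurrence,
with the same initial value.
\end{proof}

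For example, $\la=(3,2,2)$ has corners $(1,3)$ and $(3,2)$. With unit weights,
the triples $(\Pi,u,v)$ are $(\frac53,1,5)$ and $(\frac{16}3,4,2)$, so
\[
A=\tfrac53+\tfrac{16}3=7,\quad B=\tfrac13+\tfrac83=3,\quad
C=\tfrac53+\tfrac43=3,\quad D=\tfrac13+\tfrac23=1 .
\]
Expression \eqref{e:del} takes the values $0$ and $4$ at the two corners.
Indeed, deleting the first row destroys the first corner and leaves the shape
$(2,2)$, whose only corner has $\Pi=4$.

\section{The weighted hook walk}\label{s:walk}

In this section the weights are positive reals. The \emph{weighted hook walk}
of~\cite[\S4]{CKP} jumps from a non-corner square $(i,j)$ to a square $(k,j)$
of $[\la]$ with $k>i$, or to a square $(i,l)$ of $[\la]$ with $l>j$. The
probabilities of these jumps are proportional to $x_k$ and $y_l$, respectively.
The walk stops when it reaches a corner.

Fix a corner $(r,s)$, and let $P(p,q)$ be the probability that the walk started
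at $(p,q)$ stops at $(r,s)$. The first formula below is the hook walk theorem
of~\cite{CKP}. The other three correspond to the walks started outside the
diagram in~\cite[\S4]{Kon}.

\begin{thm}\label{t:walk}
We have
\begin{alignat*}{2}
\sum_{(p,q)\in[\la]}x_py_q\,P(p,q)&=\Pi,\qquad\qquad&
\sum_{p=1}^{\ell}x_p\,P(p,1)&=\frac{\Pi}{v}\,,\\
\sum_{q=1}^{m}y_q\,P(1,q)&=\frac{\Pi}{u}\,,&
P(1,1)&=\frac{\Pi}{uv}\,.
\end{alignat*}
\end{thm}

\begin{proof}
Call the left-hand sides $a,b,c,d$, in reading order. The case $n=1$ is clear,
so let $n>1$. A walk started below the first row is a walk in the diagram with
that row deleted. By induction and \eqref{e:del},
\[
a-x_1c=(u-x_1)\,\frac{\Pi}{u}\,,\qquad b-x_1d=(u-x_1)\,\frac{\Pi}{uv}\,.
\]
These equations also hold when $r=1$, since all their sides are then zero.
By transposition, $c-y_1d=(v-y_1)\,\Pi/(uv)$. Conditioning on the first jump
from $(1,1)$ gives
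\[
(X+Y-x_1-y_1)\,d=(b-x_1d)+(c-y_1d)=(u+v-x_1-y_1)\,\frac{\Pi}{uv}\,.
\]
Hence $d=\Pi/(uv)$, and the three preceding equations give $b$, $c$ and $a$.
\end{proof}

\section{Final remarks}\label{s:rem}

\subsection{ }\label{ss:compare}
Let us compare Section~\ref{s:wbr} with the algebraic approach.
Kerov~\cite[\S2]{Ker} takes two monic polynomials with interlacing roots,
expands their ratio in partial fractions, and shows that the coefficients of
the simple fractions add up, apart from sign, to the area of the associated
diagram. To reach Theorem~\ref{t:main} in this way, one encodes the weighted
diagram by the coordinates of its inner and outer corners. One then telescopes
$\Pi_{rs}$ over blocks of equal rows and columns, in order to recognize it as a
residue (see~\cite[Lemma~3.3]{Ker} for unit weights). Part~(a) follows by
expanding at infinity and identifying a quadratic expression in the roots with
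the area. Parts (b)--(d) follow by evaluating at the two extreme roots.
Related short proofs of the unweighted formula are due to Glass and
Ng~\cite{GN}, who use residues, and to Bandlow~\cite{Ban}, who uses the
fundamental theorem of algebra.

Our proof needs none of these steps. It has no auxiliary variable and no change
of coordinates, it does not group equal rows, and it inspects just one factor
of~$\Pi_{rs}$.

\subsection{ }
The closest ancestor of our argument is the induction in~\cite{GNW}, adapted to
weights in~\cite[\S5]{CKP}. There one computes the probability that the walk
has prescribed projections on the two axes, and then sums over all pairs of
projections. That computation rests on splitting the weight of a hook into two
parts determined by the final corner. Our relation $u+v=X+Y$ is this splitting
for the hook of $(1,1)$, and Section~\ref{s:walk} shows that \eqref{e:sum}
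plays the part of the first jump. The four sums themselves come
from~\cite{CKP}, and their probabilistic meaning was given by
Konvalinka~\cite{Kon}.

What we add is the observation that the four sums satisfy the closed system
\eqref{e:sum}, \eqref{e:A}--\eqref{e:C}, so that the walk and its projections
can be dispensed with. We have not seen this system in the literature.
Vershik's proof~\cite{Ver} for staircase shapes is also inductive; we know it
only from the account in~\cite{CKP}, where it is described as technical.

\subsection{ }
The proof in Section~\ref{s:wbr} is not bijective, since it divides by
$X+Y-x_1-y_1$. It therefore replaces the bijection of~\cite{CKP} as a proof of
Theorem~\ref{t:main}, but does not construct that bijection. It would be
interesting to know whether a similarly small system of equations exists for
shifted diagrams, where weighted branching rules were studied in~\cite{Kon3}.

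\end{document}
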